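# Sharp upper tails for regular and strictly balanced subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the copies of a connected regular graph in $G(n,p)$. When $\mathbb EX=\Theta(1)$, Basu Roy Chowdhury determined $\log\mathbb P(X\ge k)$ up to constant factors. We find the sharp constant, for every density $p$ and every $k\to\infty$ with $k/\mathbb EX\to\infty$. The same formula covers the critical window between the Poisson and localized regimes. We also extend the phase transition to all strictly balanced graphs, and show that the Poisson approximation has relative error $o(1)$ up to the sharp transition point.

## 1. Introduction

Fix a graph $H$ with $q$ vertices, $h\ge2$ edges, $a$ automorphisms and fractional independence number $\alpha$. It is *strictly balanced* if $e(J)/v(J)<h/q$ for every proper subgraph $J$ with at least one vertex. Such a graph is connected and has $\alpha\ge q/2>1$. Connected regular graphs are strictly balanced and have $\alpha=q/2$.

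Let $N(F)$ be the number of copies of $H$ in a graph $F$, so that $aN(F)$ counts embeddings. Put $G=G(n,p)$, $X=N(G)$ and $\mu=\mathbb EX$. Throughout, $p$ and the integer $k$ depend on $n$, with
$$k\to\infty,\qquad k\le N(K_n).$$
Let $I(x)=x\log(x/\mu)-x+\mu$ for $x\ge\mu$, and $I(x)=0$ for $x\le\mu$.

### Previous results

*Constant mean.* Suppose $\mu=\Theta(1)$. For strictly balanced $H$, the count $X$ is asymptotically Poisson [Bo]. For connected regular $H$, Basu Roy Chowdhury [BRC] proved
$$-\log\mathbb P(X\ge k)=\Theta\big(\min\{k\log k,\ k^{2/q}\log n\}\big).\tag{1}$$
To my knowledge, the sharp constant in (1) was known only for the triangle, by Ganguly, Hiesmayr and Nam [GHN] together with Chakraborty, van der Hofstad and den Hollander [CHH]. Below the transition, [GHN] determines the probability up to a factor $\exp(O(k))$.

*Fixed relative deviation.* Suppose $k=(1+\delta)\mu$ with $\delta$ fixed and $p\to0$. For connected $\Delta$-regular $H$, Harel, Mousset and Samotij [HMS] and Basak and Basu [BB] found the sharp rate outside the window $np^{\Delta/2}\asymp(\log n)^{1/(q-2)}$. Inside it, [HMS] predicted that the Poisson and localized mechanisms coexist. For irregular graphs, Basak and Karmakar [BK] obtained the Poisson rate when $H$ is strictly balanced and $\mu$ grows slowly enough. Localized regimes are treated in [BK, CHMS], and stars in [AS].

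### New results

**Theorem 1.** *Let $H$ be connected and $\Delta$-regular, and fix $\delta>0$. Suppose that $k\ge(1+\delta)\mu$, and that either $k/\mu\to\infty$ or $np^\Delta\to0$. Then*
$$-\log\mathbb P(X\ge k)\sim\min_{0\le t\le k}\Big\{I(k-t)+\tfrac12(at)^{2/q}\log(1/p)\Big\}.\tag{2}$$

If $k/\mu\to\infty$, then for fixed $\eta>0$,
$$I((1-\theta)k)\sim(1-\theta)k\log(k/\mu)\quad\text{uniformly in }0\le\theta\le1-\eta.\tag{3}$$
Since $\theta^{2/q}\ge\theta$, the right side of (2) is then asymptotic to $\min\{k\log(k/\mu),\frac12(ak)^{2/q}\log(1/p)\}$. In particular, for $\mu=\Theta(1)$ we obtain the sharp form of (1):
$$\boxed{-\log\mathbb P(X\ge k)\sim\min\Big\{k\log k,\ \frac{(ak)^{2/q}}{\Delta}\log n\Big\}.}$$
The last hypothesis of Theorem 1 cannot be dropped, since vertices of very large degree can otherwise be cheaper than a clique [BGLZ].

Call a graph *clustered* if it is a union of copies of $H$ and none of its components is isomorphic to $H$. The empty graph is allowed. Define
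$$\rho(F)=\frac qh\,e(F)-v(F),\qquad \psi(j)=\min\{\rho(F):F\text{ clustered},\ N(F)\ge j\}.$$

**Theorem 2.** *Let $H$ be strictly balanced. The limit $c_H=\lim_{j\to\infty}\psi(j)/j^{1/\alpha}$ exists in $(0,\infty)$, and equals $a^{2/q}/\Delta$ if $H$ is $\Delta$-regular. If $|\log\mu|=o(\log n)$ and $(1+\delta)\mu\le k\le n^{o(1)}$ for a fixed $\delta>0$, then*
$$-\log\mathbb P(X\ge k)\sim\min_{0\le t\le k}\big\{I(k-t)+c_Ht^{1/\alpha}\log n\big\}.\tag{4}$$

This settles the critical window for every strictly balanced graph. If $\mu^{1-1/\alpha}/\log n\to\kappa\in(0,\infty)$, then
$$-\frac1\mu\log\mathbb P\big(X\ge(1+\delta)\mu\big)\to\min_{0\le y\le\delta}\Big\{(1+y)\log(1+y)-y+\frac{c_H}{\kappa}(\delta-y)^{1/\alpha}\Big\}.$$

**Theorem 3.** *Let $H$ be strictly balanced, let $\mu=\Theta(1)$, and fix $\varepsilon>0$.*

*(a) If $k^{1-1/\alpha}\log k\le(1-\varepsilon)c_H\log n$, then*
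$$\mathbb P(X\ge k)\big/\mathbb P(\mathrm{Poi}(\mu)\ge k)\to1.$$
*Given $X\ge k$, with probability $1-o(1)$ there are exactly $k$ copies of $H$, and they are vertex-disjoint.*

*(b) If $k^{1-1/\alpha}\log k\ge(1+\varepsilon)c_H\log n$, this ratio tends to infinity. If also $H$ is regular and $H\ne C_4$, then given $X\ge k$, with probability $1-o(1)$ some set of $(1+o(1))(ak)^{1/q}$ vertices has edge density $1-o(1)$.*

Part (a) improves on [GHN] even for triangles. The exclusion of $C_4$ reflects a tie: $K_{2,b}$ has $\binom b2$ four-cycles and $\rho=b-2$, which matches a clique to first order.

The main new tools are an extremal inequality involving both edges and vertices (Proposition 5) and a blow-up that respects $\rho$ (Proposition 8).

Constants $c,C>0$ may change from line to line. We pass to subsequences freely, since it suffices to prove each limit along some subsequence of every subsequence.

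## 2. An edge–vertex inequality

In this section $H$ is connected and $\Delta$-regular. We write $e=e(F)$, $v=v(F)$, and $d_u$ for degrees in $F$.

Finner's inequality [Fi] states that if $f_i\ge0$ are functions of variables ranging over finite sets, and each variable occurs in exactly $\Delta$ of them, then
$$\sum\prod_if_i\le\prod_i\Big(\sum f_i^\Delta\Big)^{1/\Delta}.$$
Each sum on the right is over the variables of $f_i$. We use three consequences; the first and third appear, up to constants, in [BRC].

**(F1)** We have $aN(F)\le(2e)^{q/2}$.

**(F2)** At most $C(|E'|/e)^{1/\Delta}e^{q/2}$ embeddings use an edge of a given set $E'\subseteq E(F)$.

**(F3)** Let $W:V^2\to[0,1]$ be symmetric, and put $g_u=\sum_wW(u,w)^\Delta$ and $T=\sum_ug_u$. The sum of $\prod_{xy\in E(H)}W(\phi(x),\phi(y))$ over maps $\phi$ sending a given edge to $(u,w)$ is at most
$$(g_ug_w)^{1-1/\Delta}\,T^{q/2-2+1/\Delta}.$$

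For (F1) and (F2), take one indicator function for each edge of $H$. For (F3), apply the inequality to the $q-2$ free variables. We also use Markov's inequality in the following form, valid for any numbers $g_u\ge0$:
$$\#\{(u,w):g_ug_w\ge z\}\le\Big(\sum_ug_u\Big)^2\Big/z.\tag{5}$$

Call an edge $uw$ of $F$ *$\omega$-good* if $e/\omega\le d_ud_w\le\omega e$.

**Lemma 4.** *For $\omega\ge1$, all but $O(\omega^{-1/\Delta}e^{q/2})$ embeddings of $H$ in $F$ use only $\omega$-good edges.*

*Proof.* By (F3), the edges with $d_ud_w<e/\omega$ lie in $O(\omega^{-(1-1/\Delta)}e^{q/2})$ embeddings in total. By (5), at most $4e/\omega$ edges have $d_ud_w>\omega e$. Apply (F2) to these. ∎

**Proposition 5.** *There is $\beta=\beta(H)\in[0,1]$, with $\beta<1$ unless $H=C_4$, such that the following holds. If $F$ has minimum degree at least $\Delta$ and $e\to\infty$, then there are $x\ge0$ and $F_2\subseteq F$ with*
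$$x+2e(F_2)\le2e-\Delta v+o(e),\qquad aN(F)\le(\beta x)^{q/2}+aN(F_2)+o(e^{q/2}).$$
*In particular, by (F1),*
$$(aN(F))^{2/q}\le2e-\Delta v+o(e).\tag{6}$$

*Proof.* We find a gap in the degrees by pigeonholing, as in [BGLZ], and treat the low-degree bipartite part separately, as in [BB].

Let the integer $\omega$ tend to infinity slowly. The *level* of an edge $uw$ is $\min(d_u,d_w)$. For some $D\in\{\omega^{2i}:1\le i\le\omega\}$, at most $e/\omega$ edges have level in $(D,D\omega^2]$. Discard these edges and all edges that are not $\omega$-good. By (F2) and Lemma 4, this destroys $o(e^{q/2})$ embeddings. Degrees and levels continue to refer to $F$.

Let $F_1$ consist of the remaining edges of level at most $D$, and $F_2$ of those of level above $D\omega^2$. The levels of adjacent good edges differ by a factor of at most $\omega^2$. Hence $F_1$ and $F_2$ are vertex-disjoint, and every remaining copy of $H$ lies in one of them.

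Let $B=\{u:d_u\le D\}$. Since $D^2<e/\omega$, every edge of $F_1$ has exactly one end in $B$. Let $b_u$ be the $F_1$-degree of $u\in B$, and put $x=\sum_{u\in B}(2b_u-\Delta)_+$. Counting degrees gives
$$2e\ge\sum_{u\in B}(d_u+b_u)+2e(F_2),\qquad v\le|B|+2e/D.$$
As $d_u\ge\max(b_u,\Delta)$, we have $d_u+b_u-\Delta\ge(2b_u-\Delta)_+$. This proves the first inequality.

It remains to show that $aN(F_1)\le(\beta x)^{q/2}$. If $H$ is not bipartite, then $N(F_1)=0$ and we take $\beta=0$.

Otherwise both classes of $H$ have size $r=q/2\ge\Delta$, and an embedding $\phi$ in $F_1$ sends one class $U$ into $B$. Fix $\phi|_U$. For each $y\in U$, the neighbours of $y$ must go to *distinct* $F_1$-neighbours of $\phi(y)$. Apply Finner's inequality to the indicators of these conditions. It shows that there are at most $\prod_{y\in U}(b_{\phi(y)})_\Delta^{1/\Delta}$ extensions, where $(b)_\Delta=b(b-1)\cdots(b-\Delta+1)$. Therefore
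$$aN(F_1)\le2\Big(\sum_{u\in B}(b_u)_\Delta^{1/\Delta}\Big)^r.$$

For $b\ge\Delta$, each factor of $(b)_\Delta$ is at most $2b-\Delta$, and the last is at most $(2b-\Delta)/2$. If $\Delta\ge3$, then also $b-1\le(1-1/\Delta)(2b-\Delta)$. Thus
$$(b)_\Delta\le\frac\zeta2(2b-\Delta)^\Delta,$$
where $\zeta=1$ for $\Delta=2$ and $\zeta=1-1/\Delta$ otherwise. Take $\beta=2^{1/r}(\zeta/2)^{1/\Delta}$. Then $\beta\le1$, with equality only if $r=\Delta=2$. ∎

The next lemma is needed only for Theorem 3(b). A spectral approach to stability was used for triangles in [GHN].

**Lemma 6.** *Let $s\to\infty$ and $aN(F)\ge(1-o(1))s^q$. Assume one of the following.*

*(i) $2e\le(1+o(1))s^2$.*

*(ii) $H\ne C_4$, $F$ has minimum degree at least $\Delta$, $e=O(s^2)$, and $2e-\Delta v\le(1+o(1))s^2$.*

*Then some set of $(1+o(1))s$ vertices of $F$ has edge density $1-o(1)$.*

*Proof.* In case (ii), Proposition 5 and (F1) give
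$$(1-o(1))s^2\le\beta x+2e(F_2)\le x+2e(F_2)\le(1+o(1))s^2.$$
So $x=o(s^2)$, and $F_2$ satisfies the hypotheses of case (i).

Assume (i). The adjacency matrix of $H$ is a sum of $\Delta$ permutation matrices. Either one of these permutations has a cycle of length at least 3, or they form edge-disjoint perfect matchings, two of which form a 2-factor. So $H$ has a spanning subgraph consisting of disjoint edges and cycles, with at least one cycle.

Let $A$ be the adjacency matrix of $F$ and $\lambda\le\sqrt{2e}$ its spectral radius. For $\ell\ge3$ we have $\operatorname{tr}A^\ell\le\lambda(2e)^{(\ell-1)/2}$. Hence $aN(F)\le\lambda(2e)^{(q-1)/2}$, which forces $\lambda\sim s$ and $2e\sim s^2$.

Take a nonnegative $\lambda$-eigenvector $y$ with $\sum y_u^2=\lambda$. Then
$$\sum_{u,w}(A_{uw}-y_uy_w)^2=2e-\lambda^2=o(\lambda^2).$$
Sample vertices independently from the distribution $y_u^2/\lambda$. For two samples $u,w$, the display shows that $A_{uw}/(y_uy_w)\to1$ in probability. So $A_{uw}=1$ with probability $1-o(1)$, and $y_uy_w\to1$ in probability. Applying this to the three pairs among three samples gives $y_u\to1$ in probability. Hence there is a set of measure $1-o(1)$ on which $y_u=1+o(1)$ uniformly. This set has the required size and density. ∎

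## 3. The constant $c_H$

In this section and the next, $H$ is strictly balanced. Choose $\sigma>0$ such that $\rho(J)\le-\sigma$ for every proper subgraph $J$ of $H$ with at least one vertex. Part (ii) below extends a lemma of [BRC].

**Lemma 7.** *(i) If $F$ is a union of copies of $H$, then $\rho(F')\le\rho(F)$ for all $F'\subseteq F$.*

*(ii) If $F$ is clustered, then $\rho(F)\ge\sigma e(F)/(2h)$.*

*Proof.* For a copy $H'$ of $H$ we have $\rho(F'\cup H')=\rho(F')-\rho(F'\cap H')$. Adding a copy therefore never decreases $\rho$, which proves (i).

The increase is at least $\sigma$ if $H'$ meets $F'$ without being contained in it. Each component of a clustered graph is built from one copy by some number $\ell\ge1$ of such additions. It has $\rho\ge\ell\sigma$ and at most $2\ell h$ edges. ∎

Call a copy of $H$ in $F$ *isolated* if it shares no vertex with another copy. Let $F^\circ$ be the union of the non-isolated copies. Then $F^\circ$ is clustered and $N(F^\circ)\ge N(F)-e(F)$.

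Alon [Al] proved that the maximum of $N(F)$ over graphs with $e$ edges is $\Theta(e^\alpha)$. Together with Lemma 7(ii), this gives $\psi(j)=\Theta(j^{1/\alpha})$.

Kuang, Sun, Wang and Zeng [KSWZ] recently proved that Alon's maximum, divided by $e^\alpha$, converges. We need the analogous statement for $\rho$, which requires a blow-up that also controls the number of vertices.

**Proposition 8.** *The limit $c_H$ exists. If $H$ is $\Delta$-regular, it equals $a^{2/q}/\Delta$.*

*Proof.* For regular $H$ we have $\Delta\rho=2e-\Delta v$. The lower bound follows from (6) and Lemma 7(ii), and cliques attain it.

In general, let $c_*=\liminf\psi(j)/j^{1/\alpha}$. Take a sequence of clustered graphs $F$ with $N(F)\to\infty$ and $\rho(F)\le(c_*+o(1))N(F)^{1/\alpha}$. With $e=e(F)$, we have $\rho(F)=\Theta(e)$ and $N(F)=\Theta(e^\alpha)$.

**Step 1: vertex types.** Let $\omega\to\infty$ be an integer with $\omega^{\omega}\le\log e(F)$. Choose $D\in\{\omega^{2i}:1\le i\le\omega\}$ so that the vertices with degree in $(D,D\omega^2]$ have total degree at most $2e/\omega$.

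Call a vertex *low* if its degree is at most $D$, a *hub* if its degree is at least $e/(D\omega)$, and *middle* otherwise. There are at most $2D\omega$ hubs, and at most $2e/(D\omega^2)$ vertices of degree above $D\omega^2$. So at most $6e/\omega$ edges join a hub to a non-low vertex.

**Step 2: typical embeddings.** The graph $H$ has a maximum fractional matching supported on disjoint single edges and odd cycles, and its size is $q-\alpha$ by duality [SU, Chapter 2]. Join each of the $2\alpha-q$ uncovered vertices to one of its neighbours. By maximality, that neighbour lies on a single edge, and no single edge receives new neighbours at both ends.

We obtain a spanning subgraph $H_0$ whose components are stars and odd cycles. Give a star with $w$ edges weight $w$, and a cycle of length $\ell$ weight $\ell/2$. The weights sum to $\alpha$, and a component of weight $w$ has $O(e^w)$ embeddings in $F$.

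All but $o(e^\alpha)$ embeddings $\phi$ of $H$ in $F$ have the following properties.

1. The cycles of $H_0$ go to middle vertices.
2. No star edge goes to an edge between a hub and a non-low vertex. The centre of each star with at least two edges goes to a hub.
3. No edge of $H$ outside $H_0$ goes to an edge between a low vertex and a non-hub.

For property 1, apply Lemma 4 to each cycle. On an odd cycle of $\omega$-good edges, every degree is within a factor $\omega^q$ of $\sqrt e$.

Property 2 follows from Step 1 and the bound $\sum_{u\text{ non-hub}}d_u^w=o(e^w)$ for $w\ge2$.

For property 3, assume the first two. Suppose $yz\in E(H)\setminus E(H_0)$, with $\phi(y)$ low and $\phi(z)$ a non-hub. Then $y$ is either a leaf of a star with at least two edges, or an end of a single-edge component $yy'$. Remove $y$ in the first case, and both $y,y'$ in the second. The rest of $H_0$ contains $z$ and has $O(e^{\alpha-1})$ embeddings. There are then at most $e/(D\omega)$ choices for $\phi(y)$, and at most $D$ for $\phi(y')$. The total is $O(e^\alpha/\omega)$.

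**Step 3: the blow-up.** Let $s\ge1$. For $i,j\in[s]$, let $F^{ij}$ be the copy of $F$ in which a low vertex $u$ is renamed $(u,i,j)$, a middle vertex $u$ is renamed $(u,i)$, and hubs keep their names. Let $F_s$ be the union of the $F^{ij}$, together with all edges $(u,i)(w,i')$ for which $uw$ is an edge between middle vertices. Then $e(F_s)\le s^2e$.

Consider lifting an embedding with properties 1–3 to $F_s$. Only edges between a low vertex and a non-hub constrain the new coordinates, and these edges are single-edge components of $H_0$. A cycle of length $\ell$ has $s^\ell$ lifts. A star with $w\ge2$ edges has $s^{2w}$ lifts. A single edge has $s^2$ lifts, whether its type is hub–low, low–low, low–middle or middle–middle. So the embedding has $s^{2\alpha}$ lifts. Uniformly in $s$,
$$N(F_s^\circ)\ge N(F_s)-s^2e\ge(1-o(1))s^{2\alpha}N(F).$$

Let $P_{ij}\subseteq F$ consist of the projection of $F_s^\circ\cap F^{ij}$, all non-low vertices, and all edges between middle vertices. The low vertices of different $F^{ij}$ are distinct, and $F$ has at most $2e/D$ non-low vertices. Hence
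$$e(F_s^\circ)\le\sum_{i,j}e(P_{ij}),\qquad v(F_s^\circ)\ge\sum_{i,j}\big(v(P_{ij})-2e/D\big).$$
By Lemma 7(i),
$$\rho(F_s^\circ)\le s^2\big(\rho(F)+2e/D\big)=(1+o(1))s^2\rho(F).$$

Fix $F$ far along the sequence and let $s\to\infty$. Since $(s+1)/s\to1$, the graphs $F_s^\circ$ show that $\limsup\psi(j)/j^{1/\alpha}$ exceeds $c_*$ by at most an arbitrarily small amount. ∎

## 4. Proofs of Theorems 2 and 3(a)

Assume the hypotheses of Theorem 2, so that $p=n^{-q/h+o(1)}$. As in [GHN, BRC], we separate isolated copies from the rest. Let $Y$ count the isolated copies in $G$, and let $Z=X-Y$.

**Lemma 9.** *The following hold uniformly in $x\ge0$ and in integers $s\ge0$ and $0\le j\le k$.*

*(i) The probability that $G$ contains a nonempty clustered $F$ with $e(F)\le2hk$ and $\rho(F)\ge x$ is at most $n^{-(1-o(1))x}$.*

*(ii) $\mathbb P(Y\ge s,\ Z\ge j)\le\min\{\mu^s/s!,\ \exp(-I(s))\}\,n^{-(1-o(1))\psi(j)}$.*

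*Proof.* (i) There are at most $(2e)^{2e}$ isomorphism types with $e$ edges and no isolated vertices. For clustered $F$ with $e\le2hk$ edges, Lemma 7(ii) gives
$$(2e)^{2e}n^{v(F)}p^e=2^{-e}n^{-\rho(F)+o(e)}\le2^{-e}n^{-(1-o(1))\rho(F)}.$$
Sum over $e\ge1$.

(ii) If $Z\ge j\ge1$, take $j$ non-isolated copies and, for each, another copy meeting it. Their union is clustered, contains at least $j$ copies, and has at most $2hj$ edges. So (i) gives $\mathbb P(Z\ge j)\le n^{-(1-o(1))\psi(j)}$.

Suppose $r$ given disjoint copies are present and isolated, and $Z\ge j$. Then the graph induced on the other vertices has at least $j$ non-isolated copies. This last event is independent of the presence of the given copies, and it implies $Z\ge j$. Hence
$$\mathbb E\Big[\binom Yr\mathbf 1_{Z\ge j}\Big]\le\frac{\mu^r}{r!}\,\mathbb P(Z\ge j).$$
Taking $r=s$ gives the first bound. Multiplying by $z^r$, for $z\ge0$, and summing gives
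$$\mathbb E[(1+z)^Y\mathbf 1_{Z\ge j}]\le\exp(\mu z)\,\mathbb P(Z\ge j).$$
Markov's inequality with $z=(s/\mu-1)_+$ gives the second bound. ∎

**Lemma 10.** *Uniformly in integers $0\le j,s\le k$,*
$$\mathbb P(Y=s,\ Z\ge j)\ge(1-o(1))\,\mathbb P(\mathrm{Poi}(\mu)=s)\,n^{-(1+o(1))\psi(j)}.$$

*Proof.* Let $F$ attain $\psi(j)$. Then $v(F)$ and $e(F)$ are $O(\psi(j))\le n^{o(1)}$. Let $F'\subseteq K_n$ be a copy of the disjoint union of $F$ and $s$ copies of $H$.

Given $F'\subseteq G$, the expected number of copies of $H$ not contained in $F'$ is at most
$$\mu+\sum_Jv(F')^q\,n^{q-v(J)}p^{h-e(J)}\le\mu+n^{-\sigma+o(1)}.$$
Here $J$ ranges over the proper subgraphs of $H$ with at least one vertex, and records the intersection with $F'$.

By Harris's inequality, decreasing events are positively correlated. Also $1-x\ge\exp(-x/(1-p))$ for $0\le x\le p$, and $\mu p\to0$. So with conditional probability at least $\exp(-\mu-o(1))$, no such copy appears. In that case $F'$ is the union of all copies of $H$ in $G$. These events are therefore disjoint for different $F'$, and each implies $Y=s$ and $Z\ge j$.

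There are at least $(1-o(1))n^{v(F)+qs}/(v(F)!\,s!\,a^s)$ choices of $F'$, each present with probability $p^{e(F)+hs}$. Finally, $n^qp^h/a\ge\mu$ and $n^{v(F)}p^{e(F)}/v(F)!=n^{-(1+o(1))\psi(j)}$. ∎

**Proof of Theorem 2.** Proposition 8 gives the statements about $c_H$. Let
$$R=\min_{j\in\{0,\dots,k\}}\{I(k-j)+\psi(j)\log n\}.$$
For each $j$, either $j\ge(k-\mu)/2$ or $I(k-j)\ge ck$. So $R\ge ck^{1/\alpha}\gg\log k$.

If $X\ge k$, then $Y\ge k-j$ and $Z\ge j$ for $j=\min(Z,k)$. Lemma 9(ii) gives $\mathbb P(X\ge k)\le(k+1)\exp(-(1-o(1))R)$.

For the converse, apply Lemma 10 with a minimizing $j$ and $s=\max(k-j,\lfloor\mu\rfloor)$. By Stirling's formula, $\mathbb P(\mathrm{Poi}(\mu)=s)\ge\exp(-I(k-j)-O(\log k))$. Thus $-\log\mathbb P(X\ge k)\sim R$.

It remains to compare $R$ with the minimum in (4). On $[0,k]$ we have $0\le I'\le\log(k/\mu)=o(\log n)$. So for fixed $T$ and large $n$, neither minimum is attained in $(0,T]$. The two objectives agree at $0$, and $\psi(\lceil t\rceil)\sim c_Ht^{1/\alpha}$ as $t\to\infty$. Since $I$ is nondecreasing, the two minima are asymptotically equal. ∎

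**Proof of Theorem 3(a).** Here $k$ is at most a power of $\log n$. By Lemma 9(ii),
$$\mathbb P(X\ge k,\ Z\ge1)\le\frac{\mu^k}{k!}\sum_{j=1}^k(k/\mu)^j\,n^{-(1-o(1))\psi(j)}.$$
For fixed $j$, the summand tends to zero. For all $j\le k$,
$$j\log(k/\mu)\le j^{1/\alpha}k^{1-1/\alpha}\log(k/\mu)\le(1-\varepsilon+o(1))\,c_Hj^{1/\alpha}\log n.$$
So for $j$ above a constant, the summand is at most $n^{-\varepsilon c_Hj^{1/\alpha}/2}$. The whole sum is therefore $o(1)$.

Also $\mathbb P(Y\ge k+1)\le\mu^{k+1}/(k+1)!=o(\mu^k/k!)$. A union bound over the $k$ copies and the Poisson limit theorem [Bo] give
$$\mathbb P(Y=k,\ Z=0)\le\frac{\mu^k}{k!}\,\mathbb P\big(N(G(n-qk,p))=0\big)\sim\frac{\mu^k}{k!}\exp(-\mu).$$
Lemma 10 with $j=0$ and $s=k$ gives the matching lower bound on $\mathbb P(X\ge k)$. Hence
$$\mathbb P(X\ge k)\sim\mathbb P(Y=k,\ Z=0)\sim\mathbb P(\mathrm{Poi}(\mu)=k)\sim\mathbb P(\mathrm{Poi}(\mu)\ge k).\qquad∎$$

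## 5. Proof of Theorem 1

Since $p^h\le\mu/k$, either hypothesis implies $p\to0$. Put
$$L=\log(1/p),\qquad t_0=k-\mu\asymp k,\qquad m=\tfrac12(at_0)^{2/q},\qquad m_0=n^2p^\Delta.$$
Then $m\to\infty$ and $m_0\sim(a\mu)^{2/q}=O(m)$. Along a subsequence, one of the following holds.

- **Case I:** $\log k=o(L)$ and $|\log\mu|=o(\log n)$.
- **Case II:** $\log k=o(L)$ and $\mu\le n^{-c}$.
- **Case III:** $\log k\ge cL$.

Indeed, if $\mu\ge n^c$, then $L=O(\log n)$ and we are in Case III.

In Case I, $L\sim(2/\Delta)\log n$, and Theorem 2 gives (2).

In Case II, $hL=\log N(K_n)+\log(1/\mu)$ shows that $\log n=O(L)$ and $\log(1/\mu)\ge cL$. So $I(\mu+\eta t_0)\ge c_\eta kL\gg mL$ for every fixed $\eta>0$. In Case III, $m\ge p^{-c}$, so again $I(\mu+\eta t_0)\ge c_\eta k\gg mL$.

In both cases the right side of (2) is therefore asymptotic to $mL$, its value at $t=t_0$. We must prove that $\mathbb P(X\ge k)=p^{(1+o(1))m}$.

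### The lower bound on the probability

If $k/\mu\to\infty$, plant a smallest clique containing at least $k$ copies of $H$. It fits in $K_n$ and has $(1+o(1))m$ edges.

If $k/\mu$ is bounded, then $\mu\to\infty$. Plant a smallest clique containing at least $(1+\eta)t_0$ copies. It has $O(\sqrt{m_0})=o(n)$ vertices. Every $J\subseteq H$ with an edge satisfies $n^{v(J)}p^{e(J)}\ge m_0^{v(J)/2}\to\infty$. So by Chebyshev's inequality, the other vertices independently span $(1-o(1))\mu$ copies with probability $1-o(1)$. Now let $\eta\to0$.

### The upper bound in Case II

Write $p=n^{-2/\Delta}p'$. Since $(p')^h=O(\mu)$, we have $p'\le p^c$.

If $X\ge k$, then $G$ contains a union $F$ of $k$ copies. By (F1) and (6), it satisfies $m\le e(F)\le hk$ and $\rho(F)\ge2m/\Delta-o(e(F))$. The expected number of such $F$ with $e$ edges is at most
$$(2e)^{2e}\,n^{-2m/\Delta+o(e)}(p')^e\le n^{-2m/\Delta}\big(p'p^{-o(1)}\big)^e.$$
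Summing over $e\ge m$ gives $p^{(1-o(1))m}$.

### The upper bound in Case III

We use the seeds and cores of [HMS]. Subgraphs $S\subseteq K_n$ are taken without isolated vertices, and $\mathbb E_SX=\mathbb E[X\mid S\subseteq G]$.

**Seeds.** Let $M=mL^3$. Call $S$ a *seed* if $e(S)\le M$ and $\mathbb E_SX\ge(1-1/L)k$. Let $\mathcal N$ be the event that $G$ contains no seed, and let $r=\lfloor M/h\rfloor$.

Following [JOR, HMS], expand $\mathbb E[X^r\mathbf 1_{\mathcal N}]$ over sequences $H_1,\dots,H_r$ of copies. Only sequences for which no initial union $H_1\cup\dots\cup H_i$ is a seed contribute. Bound each term by $\mathbb P(H_1\cup\dots\cup H_r\subseteq G)$ and sum over $H_r,H_{r-1},\dots$ in turn. Each summation gives a factor at most $(1-1/L)k$. By Markov's inequality,
$$\mathbb P(X\ge k,\ \mathcal N)\le(1-1/L)^r\le p^{3m}\tag{7}$$
for large $n$.

Given $S$, let $W=1$ on the edges of $S$ and $W=p$ elsewhere on $[n]^2$. In the notation of (F3), $g_u\le d_u+np^\Delta$ and $T\le2e(S)+m_0$, where $d_u$ is the degree in $S$.

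Since $H$ is connected, a copy with edges both inside and outside $S$ has an edge outside $S$ with an end in $V(S)$. Apply Finner's inequality with $p\,\mathbf 1_{u\in V(S)}$ on that edge and $W$ on the others. This gives
$$\mathbb E_SX\le\mu+N(S)+C\,(e(S)+m)^{q/2-1/\Delta}\,\big(v(S)\,np^\Delta\big)^{1/\Delta}.\tag{8}$$

**Cores.** Let $\tau=k/(LM)\asymp m^{q/2-1}L^{-4}$, which tends to infinity. Call an edge $f$ of $S$ *heavy* if
$$\sum_{H'\ni f}p^{|E(H')\setminus E(S)|}\ge\tau,$$
where the sum is over copies of $H$ in $K_n$. A *core* is a graph $S$ with $m/2\le e(S)\le M$ all of whose edges are heavy. By (F3), every edge $uw$ of a core satisfies
$$(d_u+np^\Delta)(d_w+np^\Delta)\ge mL^{-C}.\tag{9}$$

To count cores with $v$ vertices and $e$ edges, first choose the vertex set and the degrees, in at most $\binom nv4^e$ ways. By (5), at most $(2M+m_0)^2L^C/m\le mL^{C'}$ pairs then satisfy (9). Since $e\ge m/2$, the edges can be chosen among these pairs in at most $(6L^{C'})^e$ ways. Using $\binom nv\le(n/m)^v\exp(m)$, we get
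$$\#\{\text{cores with $v$ vertices and $e$ edges}\}\le(n/m)^v\,p^{-o(e)}.\tag{10}$$

Along a further subsequence, one of two subcases holds.

**Subcase A: $n/m\le p^{-o(1)}$.** From a seed, repeatedly delete an edge that is not heavy in the current graph. Each deletion lowers the conditional expectation by less than $\tau$. The final graph $S$ therefore has $\mathbb E_SX\ge(1-2/L)k$.

If $e(S)\le2m$, then
$$v(S)\,np^\Delta\le\min\{m_0,\ 4m\,np^\Delta\}=o(m),$$
because $k/\mu\to\infty$ or $np^\Delta\to0$. In that event (8) gives $N(S)\ge(1-o(1))t_0$, and (F1) gives $e(S)\ge(1-o(1))m$.

So $S$ is always a core with at least $(1-o(1))m$ edges. By (10) and $v\le 2e$, the expected number of cores in $G$ with $e$ edges is at most $p^{(1-o(1))e}$. Hence $G$ contains a seed with probability at most $p^{(1-o(1))m}$.

**Subcase B: $m\le np^c$.** Every seed satisfies
$$v(S)\,np^\Delta\le2Mm_0/n=O(mL^3p^c).$$
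The last term of (8) is then $o(k)$, so $N(S)\ge(1-o(1))t_0$.

Repeatedly delete an edge lying in fewer than $\tau$ copies of $H$ in the current graph. This destroys at most $M\tau=k/L$ copies, so the final graph $S$ still has $N(S)\ge(1-o(1))t_0$. Its edges are heavy, so by (F1) it is a core. It is clustered because $\tau>1$.

Put $\xi=e(S)-\Delta v(S)/2=\Delta\rho(S)/2$. Lemma 7(ii) gives $e(S)=O(\xi)$, and then (6) gives $\xi\ge(1-o(1))m$.

We have $np^{\Delta/2}=\sqrt{m_0}\le m$ for large $n$, so $n/m\le p^{-\Delta/2}$. By (10), the expected number of such graphs $S$ in $G$ with given $v$ and $e$ is at most
$$p^{\,e-\Delta v/2-o(e)}=p^{(1-o(1))\xi}.$$
There are $O(M^2)=p^{-o(m)}$ pairs $(v,e)$. Again $G$ contains a seed with probability at most $p^{(1-o(1))m}$.

Together with (7), this proves Theorem 1. ∎

## 6. Proof of Theorem 3(b)

Put $R_1=k\log k$ and $R_2=c_Hk^{1/\alpha}\log n$, so that $R_1\ge(1+\varepsilon)R_2$. We may assume that $k=n^{o(1)}$ or $k\ge n^c$.

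The Poisson tail is $\exp(-(1+o(1))R_1)$. If $k=n^{o(1)}$, then (3) and (4) give $\mathbb P(X\ge k)=\exp(-(1+o(1))R_2)$. If $k\ge n^c$, planting a clique gives $\mathbb P(X\ge k)\ge\exp(-O(k^{2/q}\log n))=\exp(-o(R_1))$. In both cases the ratio tends to infinity.

Now let $H\ne C_4$ be regular, put $s=(ak)^{1/q}$, and fix $\eta\in(0,1)$. We claim that given $X\ge k$, with probability $1-o(1)$, $G$ contains a graph $F$ with $N(F)\ge(1-\eta)k$ such that

- either $2e(F)\le(1+\eta)s^2$,
- or $F$ is clustered and $\Delta\rho(F)\le(1+\eta)s^2$.

Letting $\eta\to0$ slowly, Lemmas 6 and 7(ii) then finish the proof.

If $k\ge n^c$, we are in Case III of Section 5, with $2m\le s^2$ and $t_0\sim k$. Consider the cores with $e\ge(1+\eta)m$ in Subcase A, and the clustered cores with $\xi\ge(1+\eta)m$ in Subcase B. By the union bounds there, one appears with probability at most $p^{(1+\eta-o(1))m}=o(\mathbb P(X\ge k))$. With (7), this shows that the core extracted from a seed serves as $F$.

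If $k=n^{o(1)}$, consider $j=\theta k\le(1-\eta)k$. By (3) and Proposition 8,
$$I(k-j)+\psi(j)\log n\ge(1-o(1))(1-\theta)R_1+(\theta-o(1))R_2\ge(1+\varepsilon\eta-o(1))R_2.$$
By Lemma 9(ii), given $X\ge k$ we have $Z>(1-\eta)k$ with probability $1-o(1)$. As in the proof of that lemma, $G$ then contains a clustered $F$ with $N(F)\ge(1-\eta)k$ and $e(F)\le2hk$. By Lemma 9(i), the probability that some such $F$ has $\Delta\rho(F)>(1+\eta)s^2$ is at most $\exp(-(1+\eta-o(1))R_2)=o(\mathbb P(X\ge k))$. This proves the claim. ∎

## References

[Al] N. Alon, On the number of subgraphs of prescribed type of graphs with a given number of edges, *Israel J. Math.* 38 (1981).

[AS] M. Akhmejanova, M. Šileikis, On the upper tail of star counts in random graphs, 2025.

[BB] A. Basak, R. Basu, Upper tail large deviations of regular subgraph counts in Erdős–Rényi graphs in the full localized regime, *Comm. Pure Appl. Math.* 76 (2023).

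[BGLZ] B. Bhattacharya, S. Ganguly, E. Lubetzky, Y. Zhao, Upper tails and independence polynomials in random graphs, *Adv. Math.* 319 (2017).

[BK] A. Basak, S. Karmakar, Upper tail bounds for irregular graphs, arXiv:2503.05311.

[Bo] B. Bollobás, Threshold functions for small subgraphs, *Math. Proc. Cambridge Philos. Soc.* 90 (1981).

[BRC] M. Basu Roy Chowdhury, Universality in prelimiting tail behavior for regular subgraph counts in the Poisson regime, arXiv:2304.01162.

[CHH] S. Chakraborty, R. van der Hofstad, F. den Hollander, Sparse random graphs with many triangles, arXiv:2112.06526.

[CHMS] A. Cohen Antonir, M. Harel, F. Mousset, W. Samotij, Upper tails for irregular graphs beyond the mean-field regime, arXiv:2606.14564.

[Fi] H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).

[GHN] S. Ganguly, E. Hiesmayr, K. Nam, Upper tail behavior of the number of triangles in random graphs with constant average degree, arXiv:2202.06916.

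[HMS] M. Harel, F. Mousset, W. Samotij, Upper tails via high moments and entropic stability, *Duke Math. J.* 171 (2022).

[JOR] S. Janson, K. Oleszkiewicz, A. Ruciński, Upper tails for subgraph counts in random graphs, *Israel J. Math.* 142 (2004).

[KSWZ] P. Kuang, S. Sun, Y. Wang, J. Zeng, Subhypergraph counts and proofs of two conjectures of Alon, arXiv:2606.18321.

[SU] E. Scheinerman, D. Ullman, *Fractional Graph Theory*, Wiley, 1997.
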